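\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}

\title{Real stability of multivariate Sheffer polynomials and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomials that count packings or partitions by their number of blocks are
coefficients of a series $g(x)e^{t(h(x)-h(0))}$ in several variables $x$.
The usual half-plane methods locate their zeros when $h$ is quadratic, and
break down in degree three. We give a criterion with no restriction on the
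degree or on the number of variables.

Say that a polynomial is of permanent type if it is a coefficient of a product
of affine forms with nonnegative coefficients. We prove that if $g$ and $h$ are
of permanent type, then every coefficient of the series is a real-rooted
polynomial in $t$, and neighbouring coefficients interlace.

As a first application, we show that all diagonals of a polynomial of permanent
type, in every nonnegative direction, are real-rooted. This covers systems of
disjoint representatives, regular partial orientations, conditioned multinomial
sums and refined descent polynomials of Stirling permutations. As a second
application, we obtain a Heilmann--Lieb theorem for hypergraphs with edges of
any size, whose weights may for example be the permanents of an arbitrary
nonnegative matrix.

Finally, we prove the corresponding Tur\'an inequalities for all stable $g$ and
$h$ with nonnegative coefficients. Real-rootedness in that generality is left as
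a conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

The zeros of a generating polynomial carry much combinatorial information. If a
polynomial with nonnegative coefficients has only real zeros, then its
coefficients are log-concave and unimodal, and after normalization they give the
law of a sum of independent Bernoulli variables \cite{Bra15,Pit97}. The main
modern tool for proving real-rootedness is the characterization by Borcea and
Br\"and\'en \cite{BB09} of the linear operators preserving stability. With its
help, Ding and Zhu \cite{DZ21} gave criteria for the real stability and the
Hurwitz stability of polynomials defined by a recurrence
$$T_{n+1}(t)=p_n(t)T_n(t)+q_n(t)D_tT_n(t),$$
and treated many classical families at once. For later work on the Tur\'an
expressions of such families, see \cite{GL26,Shi26}.

The Bell polynomials are a basic example. They satisfy
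$B_{n+1}=tB_n+tD_tB_n$ and have exponential generating function $e^{t(e^x-1)}$.
When the blocks of a partition are weighted or restricted, a recurrence of this
form is usually lost, but the generating function survives. Let $g$ and $h$ be
power series in $x=(x_1,\dots,x_m)$. We define the \emph{multivariate Sheffer
polynomials} $S_a[g]=S_a[g](t)$ by
\begin{equation}\label{def+S}
g(x)\,e^{t(h(x)-h(0))}=\sum_{a\in\N^m}S_a[g](t)\,x^a .
\end{equation}
In place of a single recurrence, they satisfy the system
\begin{equation}\label{rec+S}
(a_i+1)S_{a+e_i}[g]=S_a[\partial_ig]+t\,S_a[g\,\partial_ih]
\qquad(a\in\N^m,\ 1\le i\le m).
\end{equation}
The matching polynomial of any weighted hypergraph has the form $S_a[g]$. So,
up to factorials, does any diagonal of a product of affine forms. In this paper
we study the zeros of these polynomials.

When $h$ is quadratic, the zeros can be located by the half-plane methods of
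Heilmann and Lieb \cite{HL72} and of Lieb and Sokal \cite{LS81}. In particular,
the matching polynomial of every graph is real-rooted. These methods stop at
degree two. Indeed, the operator $e^{t\partial_1\partial_2\partial_3}$ sends
$x_1x_2x_3$ to $x_1x_2x_3+t$. For $t\ne0$ this polynomial has a zero in $H^3$
for every open half-plane $H$ bounded by a line through the origin.

Several results go beyond degree two. The theorem of Chudnovsky and Seymour
\cite{CS07} applies to hypergraphs whose line graph has no claw, a condition
that already fails for the complete $3$-uniform hypergraph on nine vertices.
Wagner \cite{Wag91} studied partition polynomials of set systems built by
composition. Amini \cite{Ami19} obtained stable polynomials for all hypergraphs
by relaxing the notion of a matching. For $m=1$ and $g=1$, there is a strong
result of Br\"and\'en and Saud Maia Leite \cite{BL24}, which rests on total
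nonnegativity. We know of no earlier criterion that applies to arbitrary
products of nonnegative affine forms in several variables.

In Section 2, we introduce polynomials of permanent type and prove the main
result (Theorem \ref{thm+main}). If $g$ and $h$ are of permanent type, then
every $S_a[g]$ has only real zeros, and these interlace the zeros of
$S_{a+e_i}[g]$. The proof uses no operator symbols. It combines an induction on
$a$ with an induction on the number of affine factors.

In Section 3, we show that if $f=\sum f_ax^a$ is of permanent type and
$v\in\N^m$ is nonzero, then the coefficients of $f$ along any line of direction
$v$ generate a real-rooted polynomial (Theorem \ref{thm+diag}). In particular,
$\sum_k f_{(k,\dots,k)}t^k$ is real-rooted for every product $f$ of affine
forms with nonnegative coefficients. We apply this to set systems, orientations,
random allocations and Stirling permutations.

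In Section 4, we derive a Heilmann--Lieb theorem for hypergraphs (Theorem
\ref{thm+HL}). It applies to permanental weights, to weighted set partitions and
to packings of spanning trees in series--parallel graphs.

In Section 5, we consider arbitrary stable $g$ and $h$ with nonnegative
coefficients. We do not prove real-rootedness in this generality. We prove the
Tur\'an inequalities that it would imply (Proposition \ref{prop+Turan}).

We use the following notation. The set of nonnegative integers is $\N$, and
$[n]=\{1,\dots,n\}$. The unit vectors are $e_i$, the all-ones vector is
$\mathbf 1$, and $\partial_i=\partial/\partial x_i$. For $a\in\N^m$ we write
$x^a=\prod x_i^{a_i}$, $|a|=\sum a_i$ and $a!=\prod a_i!$. The coefficient of
$x^a$ in $f$ is $[x^a]f$. It is zero if $a$ has a negative entry, and in that
case we also put $S_a[g]=0$.

\section{Stability of Sheffer polynomials}

\subsection{Definitions of stability}

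A polynomial is \emph{stable} if it is identically zero or does not vanish when
all its variables lie in the open upper half-plane. Using the open right
half-plane instead gives \emph{Hurwitz stability}. A real polynomial in one
variable is stable exactly when it is real-rooted, where the zero polynomial
counts as real-rooted. Stability is preserved by products, by partial
derivatives and by setting a variable equal to a real number
\cite[Lemma 2.4]{Wag11}. Hence it is preserved by taking coefficients.

For $p,q\in\mathbb R[t]$, write $p\ll q$ if $q+\sqrt{-1}\,p$ is stable. This
forces $p$ and $q$ to be real-rooted. If $q$ is real-rooted, then $0\ll q$,
$q\ll0$ and $q\ll q$. By Hurwitz's theorem, the relation $\ll$ is preserved by
limits of polynomials of bounded degree.

Let $r_k(p)$ be the $k$th largest zero of a real-rooted polynomial $p$. Suppose
that $p$ and $q$ have positive leading coefficients. By the Hermite--Biehler
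theorem \cite[Theorem 6.3.4]{RS02}, $p\ll q$ holds if and only if both are
real-rooted, $\deg q-\deg p\in\{0,1\}$, and
\begin{equation}\label{interlace}
r_1(q)\ge r_1(p)\ge r_2(q)\ge r_2(p)\ge\cdots .
\end{equation}

\begin{prop}\label{prop+cone}\emph{\cite[Lemma 2.6]{BB10}}
If $q$ is real-rooted and nonzero, then the sets $\{p\in\mathbb R[t]:p\ll q\}$
and $\{p\in\mathbb R[t]:q\ll p\}$ are convex cones.
\end{prop}

The following facts are standard; see \cite{Bra15}. We include the short proof.

\begin{lem}\label{lem+basic}
Let $p,q,p_0,\dots,p_d$ be nonzero real-rooted polynomials with nonnegative
coefficients.
\begin{itemize}
\item[\rm(1)] If $p\ll q$, then $q\ll tp$.
\item[\rm(2)] If $c\ge0$, then $cq+D_tq\ll q$.
\item[\rm(3)] If $p_0,\dots,p_d$ have the same degree,
$p_0\ll p_1\ll\dots\ll p_d$ and $p_0\ll p_d$, then $p_j\ll p_d$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
All zeros are nonpositive, so (1) follows from \eqref{interlace}. Part (2)
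follows from Rolle's theorem and Proposition \ref{prop+cone}. In (3), we have
$r_{k+1}(p_d)\le r_k(p_0)\le r_k(p_j)\le r_k(p_d)$.
\end{proof}

\subsection{Polynomials of permanent type}

A \emph{nonnegative affine form} is a polynomial of degree at most one with
nonnegative coefficients.

\begin{definition}
A polynomial $f(x)$ is \emph{of permanent type} if
\begin{equation}\label{def+P}
f(x)=[y^b]\prod_{j=1}^N\ell_j(x,y)
\end{equation}
for some auxiliary variables $y=(y_1,\dots,y_s)$, some $b\in\N^s$ and some
nonnegative affine forms $\ell_j$. We allow $s=0$ and $N=0$. The class of these
polynomials is denoted by $\PP$.
\end{definition}

The name comes from the identity
$[y_1\cdots y_N]\prod_j\sum_rc_{jr}y_r=\operatorname{per}(c_{jr})$.
Constructions of this kind were used by Choe, Oxley, Sokal and Wagner
\cite{COSW04} for transversal matroids. Every member of $\PP$ is stable and has
nonnegative coefficients.

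\begin{prop}\label{prop+closure}
The class $\PP$ is closed under products, under substituting nonnegative affine
forms for the variables, under taking the coefficient of a power of a variable,
and under the operators $\sum_ic_i\partial_i$ with all $c_i\ge0$.
\end{prop}

\begin{proof}
For a product, use disjoint sets of auxiliary variables. Closure under
substitution and under taking coefficients is immediate from \eqref{def+P}.
Finally, $\sum_ic_i\partial_if=[y_0]f(x+y_0c)$ for a new variable $y_0$.
\end{proof}

Let $\PP^+$ consist of the polynomials that have a representation \eqref{def+P}
in which every $\ell_j$ has a positive constant term and a positive coefficient
of every $x_i$. The constructions above show that $\PP^+$ is closed under
products and under each $\partial_i$.

Expanding \eqref{def+P} writes $f$ as a nonnegative combination of products of
$N-|b|$ of the forms $\ell_j(x,0)$. Therefore, if $f\in\PP^+$ is nonzero, then
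\begin{equation}\label{full}
[x^a]f>0\quad\text{for all } a\in\N^m \text{ with } |a|\le\deg f .
\end{equation}

\subsection{Real stability}

We can now state the main result.

\begin{thm}\label{thm+main}
Let $g,h\in\PP$, and let $S_a[g]$ be defined by \eqref{def+S}. Then $S_a[g]$
has only real zeros for every $a\in\N^m$, and
$$S_a[g]\ll S_{a+e_i}[g]\qquad(1\le i\le m).$$
The same holds when $g$ and $h$ are power series that are coefficientwise limits
of members of $\PP$.
\end{thm}

The map $g\mapsto S_a[g]$ is linear, and $S_a[g]$ has nonnegative coefficients
whenever $g$ and $h$ do. Differentiating \eqref{def+S} in $x_i$ gives
\eqref{rec+S}. Multiplying \eqref{def+S} by $x_i$, or differentiating it in $t$,
gives
\begin{align}
S_a[x_ig]&=S_{a-e_i}[g],\label{id+x}\\
S_a[hg]&=(h(0)+D_t)S_a[g].\label{id+h}
\end{align}

We first treat the case where $h\in\PP^+$ is not constant. If $g\in\PP^+$ is
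nonzero and $a\in\N^m$, then
\begin{equation}\label{degree}
S_a[g]\ne0\quad\text{and}\quad\deg S_a[g]=|a| .
\end{equation}
Indeed, no higher power of $t$ occurs, and the coefficient of $t^{|a|}$ is
$g(0)\prod_i(\partial_ih(0))^{a_i}/a!$, which is positive by \eqref{full}.

The next lemma is the key step. It shows that interlacing under multiplication
by a variable implies interlacing under differentiation of a factor.

\begin{lem}\label{lem+key}
Let $h\in\PP^+$ be nonconstant, and fix $a\in\N^m$. Assume that
\begin{equation}\label{hyp}
S_{a-e_i}[g]\ll S_a[g]\quad\text{for all } g\in\PP^+ \text{ and all } i .
\end{equation}
Then $S_a[qg]\ll S_a[(\partial_iq)g]$ for all $q,g\in\PP^+$ and all $i$.
\end{lem}

\begin{proof}
By \eqref{hyp}, $S_a[g]$ is real-rooted for every $g\in\PP^+$. So a relation
$\ll$ between two such polynomials holds trivially if one of them is zero.

Let $G=\ell_1\cdots\ell_N$, where
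$$\ell_j=c_{j0}+\sum_ic_{ji}x_i+\sum_rc'_{jr}y_r,
\qquad c_{j0}>0,\quad c_{ji}>0,\quad c'_{jr}\ge0 .$$
Let $G^{(j)}$ be the product with $\ell_j$ omitted. For an integer vector $b$,
write $G_b=[y^b]G$ and $G^{(j)}_b=[y^b]G^{(j)}$. Each of these is zero or lies
in $\PP^+$. We prove by induction on $N$ that, for all $b$, $j$ and $r$,
\begin{align}
S_a[G_b]&\ll S_a[G^{(j)}_b],\label{claim+1}\\
S_a[G_b]&\ll S_a[G_{b+e_r}].\label{claim+2}
\end{align}
For $N=0$ there is no index $j$, and one side of \eqref{claim+2} is zero.
Let $N\ge1$.

To prove \eqref{claim+1}, we may assume $G^{(j)}_b\ne0$. From
$G=\ell_jG^{(j)}$ and \eqref{id+x}, we get
$$S_a[G_b]=c_{j0}S_a[G^{(j)}_b]+\sum_ic_{ji}S_{a-e_i}[G^{(j)}_b]
+\sum_rc'_{jr}S_a[G^{(j)}_{b-e_r}].$$
Every term $p$ on the right satisfies $p\ll S_a[G^{(j)}_b]$. For the first term
this is trivial. For the first sum it is \eqref{hyp}. For the second sum it is
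\eqref{claim+2} for the product $G^{(j)}$, which has $N-1$ factors. Since
$S_a[G^{(j)}_b]\ne0$ by \eqref{degree}, Proposition \ref{prop+cone} gives
\eqref{claim+1}.

To prove \eqref{claim+2}, we may assume $G_b\ne0$, so that $b$ has no negative
entry. Differentiating $G$ in $y_r$ gives
$$(b_r+1)G_{b+e_r}=\sum_{j=1}^Nc'_{jr}G^{(j)}_b .$$
We have just proved \eqref{claim+1} for every $j$. Hence $S_a[G_{b+e_r}]$ lies
in the convex cone $\{p:S_a[G_b]\ll p\}$. This completes the induction.

Now let $q,g\in\PP^+$. We may assume that both are nonzero. Represent them with
disjoint sets of auxiliary variables. Then $qg=G_b$, where $G$ is the product of
all their forms. If $J$ indexes the forms belonging to $q$, then
$$(\partial_iq)g=\sum_{j\in J}c_{ji}G^{(j)}_b .$$
The lemma follows from \eqref{claim+1} and Proposition \ref{prop+cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm+main}]
Suppose first that $h\in\PP^+$ has degree $d\ge1$. We prove \eqref{hyp} for all
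$a\in\N^m$ by induction on $|a|$. For $a=0$, the left side is zero and the right
side is a constant.

Assume \eqref{hyp} for all $a$ with $|a|=n$. Fix such an $a$, an index $i$ and
a nonzero $g\in\PP^+$. Define
$$p_j=S_a[(\partial_i^jh)\,g]\qquad(0\le j\le d).$$
By \eqref{full}, each $\partial_i^jh$ is a nonzero member of $\PP^+$, and
$\partial_i^dh$ is a positive constant. Thus all $p_j$ have degree $n$ by
\eqref{degree}, and $p_d$ is a positive multiple of $S_a[g]$. Lemma
\ref{lem+key} gives
$$p_0\ll p_1\ll\dots\ll p_d .$$
By \eqref{id+h} and Lemma \ref{lem+basic}(2), we also have $p_0\ll p_d$. Lemma
\ref{lem+basic}(3) now shows that $p_1\ll S_a[g]$. By Lemma \ref{lem+basic}(1),
$$S_a[g]\ll tp_1=t\,S_a[g\,\partial_ih].$$
Lemma \ref{lem+key}, applied to the product $g\cdot1$, also gives
$$S_a[g]\ll S_a[\partial_ig].$$
By the recurrence \eqref{rec+S} and Proposition \ref{prop+cone}, these two
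relations imply $S_a[g]\ll S_{a+e_i}[g]$.

Let $|a'|=n+1$. We have proved $S_{a'-e_i}[g]\ll S_{a'}[g]$ whenever
$a'_i\ge1$. In particular, $S_{a'}[g]$ is real-rooted, so the relation also
holds when $a'_i=0$. This completes the induction.

Now let $g,h\in\PP$. If $h$ is constant, then every $S_a[g]$ is a constant and
there is nothing to prove. Otherwise, add $\varepsilon(1+x_1+\dots+x_m)$ to
each form in the representations of $g$ and $h$, where $\varepsilon>0$. This
gives members of $\PP^+$ that tend to $g$ and $h$ as $\varepsilon\to0$, and the
second is not constant. The polynomial $S_a[g]$ has degree at most $|a|$ and
depends continuously on finitely many coefficients of $g$ and $h$. So the
conclusion passes to the limit. The same argument covers coefficientwise limits
of members of $\PP$.
\end{proof}

\begin{rem}
Arguments with cones of interlacing polynomials go back to Heilmann and Lieb
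\cite{HL72}. The proof of \eqref{claim+2} is modelled on the fact that the
derivative of a matching polynomial is a sum over vertex-deleted subgraphs. The
step that removes the restriction $\deg h\le2$ is the chain $p_0,\dots,p_d$.
It can have any length, because \eqref{id+h} relates its two ends.
\end{rem}

Let $\mathcal{LP}^+$ be the class of locally uniform limits of real-rooted
polynomials with nonnegative coefficients. Such polynomials are products of
nonnegative affine forms, so the case $m=1$ reads as follows.

\begin{coro}
Let $g,h\in\mathcal{LP}^+$ and
$g(x)e^{t(h(x)-h(0))}=\sum_{n\ge0}S_n(t)x^n$. Then every $S_n$ is real-rooted,
and $S_n\ll S_{n+1}$.
\end{coro}

The choice $g=1$, $h=e^x$ gives Harper's theorem on the Bell polynomials
\cite{Har67}. The choice $g=e^x$, $h=x^d$ gives the Gould--Hopper polynomials,
viewed as polynomials in their parameter. For $g=1$, real-rootedness also
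follows from the results of \cite{BL24}, which are stronger in that case.

\section{The real stability of diagonals}

We first put Theorem \ref{thm+main} in the form of a differential operator.
Write $\partial=(\partial_1,\dots,\partial_m)$.

\begin{thm}\label{thm+oper}
Let $g,h\in\PP$. For a polynomial $f$, define
$$E[f](t)=\sum_{k\ge0}\frac{t^k}{k!}\,
g(\partial)\bigl(h(\partial)-h(0)\bigr)^kf(x)\Big|_{x=0}.$$
If $f\in\PP$, then $E[f]$ is a real-rooted polynomial, and $E[f]\ll E[\ell f]$
for every nonnegative affine form $\ell(x)$.
\end{thm}

\begin{proof}
Let $w$ be a vector of variables. For any power series $P(w)$, numbers $c_{j0}$
and vectors $\gamma_j$, we have
\begin{equation}\label{transpose}
P(\partial_w)\prod_{j=1}^N(c_{j0}+\gamma_j\cdot w)\Big|_{w=0}
=[u_1\cdots u_N]\,P\Bigl(\sum_ju_j\gamma_j\Bigr)\prod_{j=1}^N(1+c_{j0}u_j).
\end{equation}
Indeed, for $P(w)=e^{\xi\cdot w}$ both sides equal
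$\prod_j(c_{j0}+\gamma_j\cdot\xi)$, and the general case follows by comparing
coefficients in $\xi$.

Write $f$ as in \eqref{def+P}, put $\ell_{N+1}=\ell$, and write
$\ell_j=c_{j0}+c_j\cdot x+c'_j\cdot y$. With sums and products taken over
$1\le j\le N+1$, define
$$G(u)=\frac1{b!}\,g\Bigl(\sum_ju_jc_j\Bigr)\Bigl(\sum_ju_jc'_j\Bigr)^b
\prod_j(1+c_{j0}u_j),\qquad H(u)=h\Bigl(\sum_ju_jc_j\Bigr).$$
Both lie in $\PP$ by Proposition \ref{prop+closure}. Apply \eqref{transpose}
with $w=(x,y)$ and $P=g(x)y^be^{t(h(x)-h(0))}/b!$. It shows that $E[f]$ and
$E[\ell f]$ are the coefficients of $u_1\cdots u_N$ and $u_1\cdots u_{N+1}$ in
$G(u)e^{t(H(u)-H(0))}$. Now use Theorem \ref{thm+main}.
\end{proof}

Let $f=\sum f_ax^a$ and let $v\in\N^m$ be nonzero. For $a\in\mathbb Z^m$, define
the \emph{diagonal}
$$R_a(t)=\sum_{k\ge0}f_{a+kv}\,t^k .$$
We call $a\in\N^m$ \emph{initial} if $a-v\notin\N^m$. This means that $R_a$
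records all the coefficients of $f$ on the line $a+\mathbb Zv$. For example,
$a=0$ is always initial.

We need a classical fact. Let $\mu>0$ and
$(\mu)_k=\mu(\mu+1)\cdots(\mu+k-1)$. Then the linear map
$t^k\mapsto t^k/(\mu)_k$ sends stable polynomials in $\mathbb C[t]$ to stable
polynomials. This follows from Laguerre's theorem that $(1/(\mu)_k)_{k\ge0}$ is
a multiplier sequence, together with the Schur--Szeg\H{o} composition theorem;
see \cite[Chapters 3 and 5]{RS02}. In particular, this map preserves $\ll$.

\begin{thm}\label{thm+diag}
Let $f\in\PP$, let $v\in\N^m$ be nonzero, and let $a\in\N^m$. Then
\begin{itemize}
\item[\rm(1)] the polynomial
$\displaystyle\sum_{k\ge0}\frac{(a+kv)!}{k!}f_{a+kv}\,t^k$ has only real zeros;
\item[\rm(2)] if $a$ is initial, then $R_a(t)$ has only real zeros, and
$R_a\ll R_{a-e_i}$ for all $i$.
\end{itemize}
\end{thm}

\begin{proof}
Take $g=x^a$ and $h=x^v$ in Theorem \ref{thm+oper}. Then $E[f]$ is the
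polynomial in (1), and $E[f]\ll E[x_if]$.

For (2), note that whenever $v_j\ge1$,
$$(a_j+kv_j)!=a_j!\,v_j^{kv_j}\prod_{s=1}^{v_j}\Bigl(\frac{a_j+s}{v_j}\Bigr)_k .$$
Since $a$ is initial, $a_j<v_j$ for some $j$. For this $j$, the factor with
$s=v_j-a_j$ is $(1)_k=k!$. Hence $k!/(a+kv)!$ is a product of a positive
constant, a positive geometric sequence, and sequences $1/(\mu)_k$ with $\mu>0$.
So the map $t^k\mapsto k!\,t^k/(a+kv)!$ preserves $\ll$. It sends $E[f]$ to
$R_a$ and $E[x_if]$ to $R_{a-e_i}$.
\end{proof}

\begin{rem}
For $m=1$, part (2) is the classical statement about the sections of a
real-rooted polynomial. For $m=2$ and $v=(1,1)$, real-rootedness is within the
reach of \cite{LS81}. Hurwitz stability of $f$ is not enough for the theorem:
the polynomial $(1+x_1x_2)(1+x_2x_3)(1+x_1x_3)$ is Hurwitz stable, and its main
diagonal is $1+t^2$.
\end{rem}

In the rest of this section, $v\in\N^m$ is nonzero and $a$ is initial.

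\subsection{Disjoint representatives and orientations}

Hall's theorem decides when finite sets $A_1,\dots,A_m$ have pairwise disjoint
subsets of prescribed sizes. The next result concerns the number of such
choices.

\begin{coro}
Let $N_k$ be the number of tuples $(B_1,\dots,B_m)$ of pairwise disjoint sets
with $B_i\subseteq A_i$ and $|B_i|=a_i+kv_i$. Then $\sum_kN_kt^k$ has only real
zeros.
\end{coro}

\begin{proof}
Apply Theorem \ref{thm+diag} to
$f=\prod_{e}\bigl(1+\sum_{i:\,e\in A_i}x_i\bigr)$, where $e$ runs over the union
of the sets $A_i$.
\end{proof}

For instance, let $A_i$ be the set of edges at the vertex $i$ of a loopless
multigraph, and take $a=0$ and $v=\mathbf 1$. Then $N_k$ counts the ways to
orient some of the edges so that every vertex has out-degree $k$. These numbers
have a real-rooted generating polynomial for every such multigraph.

\subsection{Conditioned multinomial sums}

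Let $\xi_1,\dots,\xi_N$ be independent random variables with values in
$\{0,1,\dots,m\}$. They need not be identically distributed. Put
$X_i=|\{j:\xi_j=i\}|$ and $X=(X_1,\dots,X_m)$.

\begin{coro}
Suppose that the event that $X=a+Kv$ for some $K\in\N$ has positive probability.
Conditioned on this event, $K$ is distributed as a sum of independent Bernoulli
variables.
\end{coro}

\begin{proof}
The probability generating function of $X$ is a product of nonnegative affine
forms. By Theorem \ref{thm+diag}, the conditional generating function of $K$ has
only real nonpositive zeros. So it is a product of factors $1-p+pt$ with
$0\le p\le1$.
\end{proof}

In particular, if the conditional variance $\sigma^2$ is positive, the
Berry--Esseen theorem gives a normal approximation for $K$ with error
$O(1/\sigma)$. The implied constant is absolute.

\subsection{Descent tops of Stirling permutations}

An \emph{$r$-Stirling permutation} of order $n$ is a word containing each letter
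of $[n]$ exactly $r$ times, in which no letter smaller than $j$ lies between two
copies of $j$. For $r=1$ these are ordinary permutations. Place a $0$ at both
ends of the word, and call $j$ a \emph{descent top} if a copy of $j$ is
immediately followed by a smaller letter.

\begin{coro}
Let $D_1,\dots,D_m$ be disjoint subsets of $[n]$. Let $N_k$ be the number of
$r$-Stirling permutations of order $n$ that have exactly $a_i+kv_i$ descent tops
in $D_i$ for every $i$. Then $\sum_kN_kt^k$ has only real zeros.
\end{coro}

\begin{proof}
We use the labelling of Haglund and Visontai \cite{HV12}. Label the gap between
two adjacent letters by $z_j$ if it is a descent with top $j$, and by $z_0$
otherwise. Let $F_n$ be the sum, over all $r$-Stirling permutations of order
$n$, of the product of the labels.

Each word of order $n$ arises in exactly one way by inserting $r$ consecutive
copies of $n$ into a gap of a word of order $n-1$. The insertion replaces the
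label of that gap by $z_nz_0^r$. Hence
$$F_0=z_0,\qquad F_n=z_nz_0^r\sum_{j=0}^{n-1}\frac{\partial F_{n-1}}{\partial z_j},$$
and $F_n\in\PP$ by Proposition \ref{prop+closure}. Put $z_j=x_i$ for $j\in D_i$,
set all other variables equal to $1$, and apply Theorem \ref{thm+diag}.
\end{proof}

For $m=1$, $D_1=[n]$ and $v=1$, this recovers the real-rootedness of the
Eulerian polynomials and of their analogues for Stirling permutations.

\section{Matching polynomials of hypergraphs}

A \emph{weighted hypergraph} $\mathcal H$ on $[n]$ assigns a weight $w_X\ge0$ to
every nonempty set $X\subseteq[n]$, and a weight $\lambda_i\ge0$ to every
vertex. A \emph{matching} is a set $M$ of pairwise disjoint nonempty subsets of
$[n]$. The \emph{matching polynomial} is
$$\mu_{\mathcal H}(t)=\sum_Mt^{|M|}\prod_{X\in M}w_X
\prod_{i\text{ not covered by }M}\lambda_i .$$
Let $\mathcal H-i$ be the restriction of $\mathcal H$ to $[n]\setminus\{i\}$.

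If only sets of size two have positive weight, then $\mu_{\mathcal H}$ is
real-rooted by the Heilmann--Lieb theorem \cite{HL72}. For larger sets some
hypothesis is needed. The hypergraph with edges $123$, $145$, $267$ and $389$,
and all weights $1$, has matching polynomial $(1+t)^3+t$, which has only one
real zero.

\begin{thm}\label{thm+HL}
Suppose that there is a series $h$, in $\PP$ or a coefficientwise limit of
members of $\PP$, in which $\prod_{i\in X}x_i$ has coefficient $w_X$ for every
nonempty $X\subseteq[n]$. Then, for all vertex weights $\lambda_i\ge0$, the
polynomial $\mu_{\mathcal H}$ has only real zeros, and
$\mu_{\mathcal H-i}\ll\mu_{\mathcal H}$ for every vertex $i$.
\end{thm}

\begin{proof}
Let $g=\prod_i(1+\lambda_ix_i)$. Only squarefree monomials of $h$ contribute to
a squarefree coefficient of \eqref{def+S}. A matching with $k$ edges arises
$k!$ times in $(h-h(0))^k$. Hence $\mu_{\mathcal H}=S_{\mathbf 1}[g]$ and
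$\mu_{\mathcal H-i}=S_{\mathbf 1-e_i}[g]$, and Theorem \ref{thm+main} applies.
\end{proof}

The sets of positive weight may have different sizes. If all $\lambda_i$ vanish,
then $\mu_{\mathcal H}$ is a weighted partition polynomial in the sense of
\cite{Wag91}. We give three families of examples.

\subsection{Permanental weights}

\begin{coro}
Let $C=(c_{ir})$ be any nonnegative $n\times d$ matrix, with $d\ge1$. For
$|X|=d$, let $w_X$ be the permanent of the submatrix of $C$ with rows in $X$,
and let $w_X=0$ otherwise. Then $\mu_{\mathcal H}$ has only real zeros.
\end{coro}

\begin{proof}
Take $h=\prod_{r=1}^d\sum_{i=1}^nc_{ir}x_i$ in Theorem \ref{thm+HL}.
\end{proof}

For a $0$--$1$ matrix, $C$ records which of $n$ people can fill which of $d$
roles. With all $\lambda_i=1$, the coefficient of $t^k$ is then the number of
ways to form $k$ disjoint, unlabelled and fully staffed teams.

\subsection{Weighted set partitions}

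\begin{coro}
Let $\varphi\in\mathcal{LP}^+$ and $c_1,\dots,c_n\ge0$, and let
$w_X=\varphi^{(|X|)}(0)\prod_{i\in X}c_i$. Then $\mu_{\mathcal H}$ has only real
zeros.
\end{coro}

\begin{proof}
Take $h=\varphi(c_1x_1+\dots+c_nx_n)$ in Theorem \ref{thm+HL}.
\end{proof}

The choice $\varphi(z)=z^d/d!$ gives the complete $d$-uniform hypergraph with
arbitrary vertex weights.

\subsection{Spanning trees of series--parallel graphs}

A \emph{series--parallel graph} is obtained from a single edge by repeatedly
doubling or subdividing an edge.

\begin{coro}\label{coro+tree}
Let $N_k$ be the number of sets of $k$ pairwise edge-disjoint spanning trees of
a series--parallel graph. Then $\sum_kN_kt^k$ has only real zeros.
\end{coro}

\begin{proof}
Let $h=\sum_T\prod_{e\in T}x_e$, where $T$ runs over the spanning trees. By
Theorem \ref{thm+HL} with all $\lambda_i=1$, it suffices to show that
$h\in\PP$. This is clear for a single edge.

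Doubling an edge $e$ substitutes $x'+x''$ for $x_e$. Subdividing $e$ replaces
$h=h_0+x_eh_1$ by
$$(x'+x'')h_0+x'x''h_1=[y]\,(h_0+yh_1)(x'x''+x'y+x''y).$$
The last factor lies in $\PP$, because it equals
$$\tfrac12[z_1z_2z_3]\,(x'+z_1)(x''+z_2)(y+z_3)(z_1+z_2+z_3)^2 .$$
By Proposition \ref{prop+closure}, both operations preserve $\PP$.
\end{proof}

\section{Tur\'an inequalities for stable polynomials}

Fix $a\in\N^m$ and put $\gamma_k=[x^a]\,gh^k$. Then
$$\sum_{k\ge0}\gamma_k\frac{t^k}{k!}=e^{th(0)}S_a[g](t).$$
For $g,h\in\PP$, Theorem \ref{thm+main} says that this entire function lies in
$\mathcal{LP}^+$. Its Taylor coefficients therefore satisfy the Tur\'an
inequalities. We show that these inequalities hold without the assumption of
permanent type. The argument, which multiplies Rayleigh inequalities, is in the
spirit of Feder and Mihail \cite{FM92}.

\begin{prop}\label{prop+Turan}
Let $g$ and $h$ be stable polynomials with nonnegative coefficients. Then
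$\gamma_k^2\ge\gamma_{k-1}\gamma_{k+1}$ for all $k\ge1$.
\end{prop}

\begin{proof}
We may assume that $g\ne0$ and that $h$ has degree $d\ge1$. Replace $h$ by
$h(x+\varepsilon\mathbf 1)$, and replace $g$ by
$g(x+\varepsilon\mathbf 1)(1+\varepsilon\sum_ix_i)^{|a|}$, where
$\varepsilon>0$. By continuity, it is enough to treat these polynomials.

Put $h_j=(\partial_1+\dots+\partial_m)^jh$. Then $h_j(0)>0$ for $0\le j\le d$,
and $h_d$ is a positive constant $\kappa$. Each $h_j$ is stable, and
$h_{j+1}/h_j$ has nonpositive imaginary part when all variables lie in the upper
half-plane. Hence $h_j+yh_{j+1}$ is stable in $(x,y)$.

For $0\le i,j\le d$, let $c_{i,j}=[x^a]\,gh^{k-1}h_ih_j$. These numbers are
positive. For $0\le i,j<d$, the polynomial
$$[x^a]\,gh^{k-1}(h_i+yh_{i+1})(h_j+zh_{j+1})
=c_{i,j}+c_{i+1,j}\,y+c_{i,j+1}\,z+c_{i+1,j+1}\,yz$$
is stable. A real stable polynomial $A+By+Cz+Dyz$ satisfies $BC\ge AD$
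\cite[Theorem 5.6]{Bra07}. Therefore
$$1\le\prod_{0\le i,j<d}\frac{c_{i+1,j}\,c_{i,j+1}}{c_{i,j}\,c_{i+1,j+1}}
=\frac{c_{d,0}\,c_{0,d}}{c_{0,0}\,c_{d,d}}
=\frac{(\kappa\gamma_k)^2}{\gamma_{k+1}\cdot\kappa^2\gamma_{k-1}} .$$
This proves the inequality.
\end{proof}

For example, the spanning tree polynomial of any connected graph is stable
\cite{COSW04}. So for every connected graph with at least two vertices, the
number of ordered $k$-tuples of edge-disjoint spanning trees is log-concave in
$k$.

The factorization \eqref{def+P} enters the proof of Theorem \ref{thm+main}
essentially only through Lemma \ref{lem+key}. We have not been able to prove
that lemma for all stable polynomials. In view of Proposition \ref{prop+Turan},
we propose the following.

\begin{conj}
Theorem \ref{thm+main} holds for all stable polynomials $g$ and $h$ with
nonnegative coefficients.
\end{conj}

This would extend Corollary \ref{coro+tree} to all connected graphs with at
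least two vertices.

\begin{thebibliography}{99}

\bibitem{Ami19} N. Amini, Stable multivariate generalizations of matching
polynomials, arXiv:1905.02264.

\bibitem{BB09} J. Borcea and P. Br\"and\'en, The Lee--Yang and P\'olya--Schur
programs. I. Linear operators preserving stability, Invent. Math. 177 (2009)
541--569.

\bibitem{BB10} J. Borcea and P. Br\"and\'en, Multivariate P\'olya--Schur
classification problems in the Weyl algebra, Proc. Lond. Math. Soc. 101 (2010)
73--104.

\bibitem{Bra07} P. Br\"and\'en, Polynomials with the half-plane property and
matroid theory, Adv. Math. 216 (2007) 302--320.

\bibitem{Bra15} P. Br\"and\'en, Unimodality, log-concavity, real-rootedness and
beyond, in: Handbook of Enumerative Combinatorics, CRC Press, 2015, 437--483.

\bibitem{BL24} P. Br\"and\'en and L. Saud Maia Leite, Totally nonnegative
matrices, chain enumeration and zeros of polynomials, arXiv:2412.06595.

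\bibitem{COSW04} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner,
Homogeneous multivariate polynomials with the half-plane property, Adv. in Appl.
Math. 32 (2004) 88--187.

\bibitem{CS07} M. Chudnovsky and P. Seymour, The roots of the independence
polynomial of a clawfree graph, J. Combin. Theory Ser. B 97 (2007) 350--357.

\bibitem{DZ21} M.-J. Ding and B.-X. Zhu, Stability of combinatorial polynomials
and its applications, arXiv:2106.12176.

\bibitem{FM92} T. Feder and M. Mihail, Balanced matroids, in: Proc. 24th ACM
Symposium on Theory of Computing, 1992, 26--38.

\bibitem{GL26} H. Gao and X.-B. Liu, Hurwitz stability of generalized Tur\'an
expressions of polynomial sequences, arXiv:2610.04150.

\bibitem{HV12} J. Haglund and M. Visontai, Stable multivariate Eulerian
polynomials and generalized Stirling permutations, European J. Combin. 33 (2012)
477--487.

\bibitem{Har67} L. H. Harper, Stirling behavior is asymptotically normal, Ann.
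Math. Statist. 38 (1967) 410--414.

\bibitem{HL72} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems,
Comm. Math. Phys. 25 (1972) 190--232.

\bibitem{LS81} E. H. Lieb and A. D. Sokal, A general Lee--Yang theorem for
one-component and multicomponent ferromagnets, Comm. Math. Phys. 80 (1981)
153--179.

\bibitem{Pit97} J. Pitman, Probabilistic bounds on the coefficients of
polynomials with only real zeros, J. Combin. Theory Ser. A 77 (1997) 279--303.

\bibitem{RS02} Q. I. Rahman and G. Schmeisser, Analytic Theory of Polynomials,
Oxford University Press, 2002.

\bibitem{Shi26} W. Shi, Weak Hurwitz stability of extended Tur\'an expressions
for Stirling--Whitney--Riordan and Laguerre polynomials, arXiv:2610.35783.

\bibitem{Wag91} D. G. Wagner, The partition polynomial of a finite set system,
J. Combin. Theory Ser. A 56 (1991) 138--159.

\bibitem{Wag11} D. G. Wagner, Multivariate stable polynomials: theory and
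applications, Bull. Amer. Math. Soc. 48 (2011) 53--84.

\end{thebibliography}

\end{document}
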